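\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\lambda}
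\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\ol}{\overline}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of the Hikita-Nakajima conjecture for the Gieseker variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fM(n,r)$ be the Gieseker variety. Krylov and Shlykov identified its equivariant cohomology with three other algebras: the functions on the schematic fixed points of the deformed Coulomb branch, the corresponding quotient of the center of a rational Cherednik algebra, and the Jucys-Murphy center of the degenerate cyclotomic Hecke algebra. We give a short proof of their theorem, including the matching of generators.

One application of the Frobenius trace identity produces an explicit homogeneous spanning set of the fixed point algebra. Its cardinality forces it to be a basis, and its degrees then force the isomorphism with cohomology. We use neither Kirwan surjectivity, nor equivariant localization, nor Brundan's theorem on centers.
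\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schematic fixed points and the Hikita-Nakajima conjecture}
Let $\BT=\BC^\times$ act on $\on{Spec}B$. Write $B=\bigoplus_{i\in\BZ}B_i$ for the corresponding decomposition, and call $i$ the \emph{weight}. The \emph{schematic fixed points} are defined by
\begin{equation}\label{fixed}
\BC[(\on{Spec}B)^{\BT}]=B/(B_i,\ i\neq0)=B_0\Big/\sum_{i>0}B_iB_{-i}.
\end{equation}
The Hikita-Nakajima conjecture predicts that the equivariant cohomology of a quiver variety is the algebra of functions on the schematic fixed points of the deformed Coulomb branch of the same quiver.

We recall what is known for the Jordan quiver. Hikita \cite{Hi} treated the ordinary cohomology of the Hilbert scheme of the plane. For the Gieseker variety, Hatano \cite{Ha} obtained an isomorphism of graded vector spaces, and Krylov and Shlykov \cite{KS} proved the full conjecture. The comparison with the Hecke algebra goes back to \cite{SVV}.

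For arbitrary quivers, Varagnolo and Vasserot \cite{VV} construct a surjection onto cohomology, using microlocal sheaf theory and Kirwan surjectivity. It is bijective under an upper bound on the dimension of the undeformed fixed point algebra. The same bound enters the work \cite{DKK} on the quantum conjecture. A proof of the conjecture for all quivers is announced in \cite{OAI}; see also \cite{We2}. We know these last two works only through the abstract of \cite{OAI} and the account in \cite{VV}, and we use nothing from them.

\subsection{The Gieseker variety and its symplectic dual}
Fix $n,r\geqslant1$ and set $V=\BC^n$, $W=\BC^r$. Consider quadruples $X,Y\in\on{End}V$, $\gamma\colon W\to V$, $\delta\colon V\to W$ such that $[X,Y]+\gamma\delta=0$ and $\on{im}\gamma$ generates $V$ under $X,Y$. Their quotient by $\on{GL}(V)$ is the \emph{Gieseker variety} $\fM(n,r)$, and $V$ descends to the tautological bundle $\CV$ on it. Let $T_r\subset\on{SL}(W)$ be the diagonal torus. The torus $A=\BC^\times\times T_r$ acts by
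\[
(t,g)\cdot(X,Y,\gamma,\delta)=(tX,\,t^{-1}Y,\,\gamma g^{-1},\,g\delta).
\]
With $\fa=\on{Lie}A$, our ground ring is
\[
\bk=\BC[\fa]=H^*_A(\mathrm{pt})=\BC[\kappa,a_1,\ldots,a_r]/(a_1+\ldots+a_r),\qquad \deg\kappa=\deg a_l=2,
\]
where $\kappa$ and $a_l$ correspond to the characters $t$ and $g_l$. Let $\fm\subset\bk$ be the ideal of the origin and let $F=\on{Frac}\bk$.

On the dual side we have the deformed Coulomb branch $\CM(n,r)_\fa$, with the functions $m_k=c_k(V)*1$. We also have the rational Cherednik algebra $H_{n,r}$ of $\Gamma_n=S_n\ltimes(\BZ/r\BZ)^n$, with its Dunkl-Opdam elements $u_1,\ldots,u_n$. Both are recalled in Section \ref{sec_dual}. We set
\[
Q_{n,r}=\BC[(\on{Spec}Z(H_{n,r}))^{\BT}].
\]

\subsection{The cyclotomic Hecke algebra}
The degenerate cyclotomic Hecke algebra $R^r(n)$ is generated over $\bk$ by $S_n$ and commuting elements $z_1,\ldots,z_n$ of degree $2$, with relations
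\[
s_iz_j=z_{s_i(j)}s_i+\kappa(\delta_{i+1,j}-\delta_{i,j}),\qquad \prod_{l=1}^r(z_1-a_l)=0.
\]
The symmetric polynomials in the $z_i$ form its subalgebra $Z(R^r(n))^{JM}$.

\subsection{Main idea of the proof}
Let $\CP(r,n)$ be the set of $r$-tuples of Young diagrams $\bla=(\la^1,\ldots,\la^r)$ with $n$ boxes in total. Attach to $\bla$ its multiset of \emph{contents}
\[
\ct(\bla)=\{a_l+\kappa(j-i)\mid 1\leqslant l\leqslant r,\ (i,j)\in\la^l\}.
\]
Put $\Lambda=\bk[w_1,\ldots,w_n]^{S_n}$ with $\deg w_i=2$, and define
\[
\ev\colon\Lambda\to E:=\bk^{\oplus\CP(r,n)},\quad f\mapsto\big(f(\ct(\bla))\big)_{\bla},\qquad C:=\ev(\Lambda).
\]
We will identify each of our algebras with $C$. The idea of comparing them inside $E$ is due to \cite{KS}, as are the two content computations in Sections \ref{sec_Q} and \ref{sec_coh}.

In \cite{KS}, one shows separately for each algebra that it is a quotient of $\Lambda$ and that it embeds in $E$. For cohomology this takes Kirwan surjectivity \cite{MN}, equivariant formality and the localization theorem. For the Hecke algebra it takes Brundan's theorem \cite{Br}. For $Q_{n,r}$ it takes a generation lemma, Gordon's description \cite{Go} of the generic fiber, and an appendix that bounds the special fiber by the inductions of Hikita and Hatano.

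We replace these steps by one statement: $Q_{n,r}$ is spanned over $\bk$ by $|\CP(r,n)|$ explicit products of power sums in the $u_i$. Since $Q_{n,r}$ maps onto $C$, which has rank $|\CP(r,n)|$, these products form a basis and $Q_{n,r}=C$. Their degrees reproduce the known Betti numbers of $\fM(n,r)$, which leaves no room for the equivariant cohomology to be larger than $C$. For the Hecke algebra the seminormal form suffices.

\subsection{Main result and structure of the paper}
Write $e_k$ for the elementary symmetric polynomials.

\begin{Th}[{\cite{KS}}]\label{main}
With the parameters identified as in \eqref{param}, the graded $\bk$-algebras
\[
H^*_A(\fM(n,r),\BC),\qquad Z(R^r(n))^{JM},\qquad Q_{n,r},\qquad \BC[\CM(n,r)_\fa^{\BT}]
\]
are isomorphic. They are generated by the following elements, $1\leqslant k\leqslant n$, which the isomorphisms match:
\[
c_k(\CV)\ \leftrightarrow\ e_k(z_1,\ldots,z_n)\ \leftrightarrow\ [e_k(u_1,\ldots,u_n)]\ \leftrightarrow\ [m_k].
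\]
In particular, the Hikita-Nakajima conjecture holds for $\fM(n,r)$.
\end{Th}

Section \ref{sec_trace} contains the key computation, which is elementary. Section \ref{sec_dual} recalls the dual side, including its Cherednik realization, which we quote from \cite{KN,We}, as \cite{KS} does. Sections \ref{sec_Q}, \ref{sec_coh} and \ref{sec_hecke} identify $Q_{n,r}$, the cohomology and $Z(R^r(n))^{JM}$ with $C$. Section \ref{sec_proof} concludes.

\section{Schematic fixed points of $\BA^{2n}/\Gamma_n$}\label{sec_trace}

Let $\eta=e^{2\pi\sqrt{-1}/r}$. The group $\Gamma_n$ acts on $\BC[\mathbf x,\mathbf y]=\BC[x_1,y_1,\ldots,x_n,y_n]$. Here $S_n$ permutes the pairs $(x_i,y_i)$, and the generator $\epsilon_i$ of the $i$th cyclic factor multiplies $x_i$ by $\eta$ and $y_i$ by $\eta^{-1}$. Give $x_i$ weight $1$ and $y_i$ weight $-1$, and let $\ol Q$ be the quotient of $\BC[\mathbf x,\mathbf y]^{\Gamma_n}$ defined by \eqref{fixed}.

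For a partition $\mu=(\mu_1,\ldots,\mu_\ell)$ with positive parts, put
\[
p_\mu=\prod_{j=1}^{\ell}\big(w_1^{\mu_j}+\ldots+w_n^{\mu_j}\big)\in\Lambda,\qquad
\ol p_\mu=[p_\mu(x_1y_1,\ldots,x_ny_n)]\in\ol Q .
\]
The empty partition gives $1$.

\begin{Def}
Set $\|\mu\|=\sum_{j=1}^\ell(1+\lfloor\mu_j/r\rfloor)$ and $\CB(r,n)=\{\mu\mid\|\mu\|\leqslant n\}$.
\end{Def}

\begin{Lemma}\label{count}
We have
\[
\sum_{n\geqslant0}t^n\sum_{\mu\in\CB(r,n)}q^{2|\mu|}=\prod_{d\geqslant1}\prod_{l=1}^r\frac1{1-q^{2(rd-l)}t^d}.
\]
In particular, $|\CB(r,n)|=|\CP(r,n)|$.
\end{Lemma}
\begin{proof}
Adding $n-\|\mu\|$ zeros to $\mu$ identifies $\CB(r,n)$ with the set of multisets of integers $k\geqslant0$ for which $\sum(1+\lfloor k/r\rfloor)=n$. Each $k\geqslant 0$ is uniquely $rd-l$ with $d\geqslant1$ and $1\leqslant l\leqslant r$, and then $d=1+\lfloor k/r\rfloor$. This gives the formula. For the last claim set $q=1$.
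\end{proof}

Call a monomial $b=x^\alpha y^\beta$ \emph{admissible} if $r$ divides its weight $\alpha-\beta$. Then $\tr(b):=\sum_{i=1}^nb(x_i,y_i)$ is $\Gamma_n$-invariant. For admissible $b_1,\ldots,b_m$ we have the \emph{Frobenius trace identity}
\begin{equation}\label{frob}
\sum_{\substack{1\leqslant i_1,\ldots,i_m\leqslant n\\ \text{pairwise distinct}}}\ \prod_{j=1}^m b_j(x_{i_j},y_{i_j})
=\sum_{\sigma\in S_m}\on{sgn}(\sigma)\prod_{O\text{ cycle of }\sigma}\tr\Big(\prod_{j\in O}b_j\Big).
\end{equation}
To check it, expand the right side as a sum over all sequences $(i_1,\ldots,i_m)$. The coefficient of a sequence is the sum of $\on{sgn}$ over its stabilizer in $S_m$. This is $1$ if the entries are distinct and $0$ otherwise.

\begin{Prop}\label{key}
The elements $\ol p_\mu$, $\mu\in\CB(r,n)$, span $\ol Q$.
\end{Prop}
\begin{proof}
In $\ol Q$, the class of $\tr(b)$ vanishes if $b$ has nonzero weight. Otherwise it is the scalar $n$ (for $b=1$) or $\ol p_{(k)}$ (for $b=x^ky^k$, $k>0$). The left sides of \eqref{frob} with $m=n$ are the symmetrizations of the $(\BZ/r\BZ)^n$-invariant monomials, so they span $\BC[\mathbf x,\mathbf y]^{\Gamma_n}$. Hence the $\ol p_\mu$, for all partitions $\mu$, span $\ol Q$. By induction on the number of parts, it suffices to show that if $\mu$ has $\ell$ parts and $\|\mu\|>n$, then $\ol p_\mu$ is a linear combination of $\ol p_\nu$ with fewer than $\ell$ parts.

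Put $d_j=\lfloor\mu_j/r\rfloor$. Apply \eqref{frob} to the following $m=\|\mu\|$ monomials:
\begin{equation}\label{test}
b_j=x^{\mu_j}y^{\mu_j-rd_j}\quad(1\leqslant j\leqslant\ell),\qquad b_{\ell+1}=\ldots=b_m=y^r .
\end{equation}
The left side is zero because $m>n$. Discard the terms on the right in which some cycle has nonzero total weight, since they vanish in $\ol Q$. As $y^r$ has negative weight, every cycle of a remaining $\sigma$ meets $\{1,\ldots,\ell\}$. So $\sigma$ has at most $\ell$ cycles.

If $\sigma$ has fewer than $\ell$ cycles, its term is $\pm\ol p_\nu$, where $\nu$ has fewer than $\ell$ parts. If it has exactly $\ell$ cycles, each of them contains a single $j\leqslant\ell$. Since $b_j$ has weight $rd_j$, that cycle contains exactly $d_j$ copies of $y^r$, and its product is $(xy)^{\mu_j}$. Such $\sigma$ exist because $m-\ell=\sum d_j$, and all of them contribute the same term $(-1)^{m-\ell}\,\ol p_\mu$. Thus $\ol p_\mu$ occurs in the relation with a nonzero coefficient.
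\end{proof}

\begin{Example}
Let $r=1$, $n=3$, $\mu=(1,1)$. The monomials are $x,x,y,y$, and the relation is $2\ol p_{(1,1)}-6\ol p_{(2)}=0$. It is the reduction modulo $\kappa$ of the relation $p_{(1,1)}-3p_{(2)}=-6\kappa^2$, which holds on the contents of each of the three partitions of $3$.
\end{Example}

\begin{Rem}
The identity \eqref{frob} is classical; see \cite{Pr} for its role in invariant theory and \cite{BuR} for symmetric products. The monomials \eqref{test} are those of Hikita and Hatano (see \cite[Appendix A]{KS}), who show that their symmetrizations with $m\leqslant n$ span $\ol Q$. We use instead the ones with $m>n$, as relations among power sums. This gives generators, the dimension bound and the degrees in one step. The set $\CB(r,n)$ also indexes Brundan's basis in \cite{Br}.
\end{Rem}

\section{The symplectic dual of the Gieseker variety}\label{sec_dual}

\subsection{The rational Cherednik algebra}
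We use the normalizations of \cite{KS}. The parameters $\kappa,c_1,\ldots,c_{r-1}$ become coordinates on $\fa$ through the invertible linear substitution
\begin{equation}\label{param}
a_l=a(\eta^{l-1}),\qquad a(q)=\frac1r\sum_{s=1}^{r-1}\frac{c_s}{\eta^{-s}-1}\,q^s .
\end{equation}
The algebra $H=H_{n,r}$ is the quotient of $\bk\langle x_1,y_1,\ldots,x_n,y_n\rangle\rtimes\Gamma_n$ by the relations $[x_i,x_j]=[y_i,y_j]=0$ and
\[
[x_i,y_i]=-\kappa\sum_{j\neq i}\sum_{s=0}^{r-1}(ij)\epsilon_i^s\epsilon_j^{-s}-\sum_{s=1}^{r-1}c_s\epsilon_i^s,\qquad
[x_i,y_j]=\kappa\sum_{s=0}^{r-1}\eta^s(ij)\epsilon_i^s\epsilon_j^{-s}\quad(i\neq j).
\]
It is graded both by weight ($x_i$, $y_i$ have weights $1$, $-1$) and by degree ($\deg x_i=\deg y_i=1$, $\deg\Gamma_n=0$). The Dunkl-Opdam elements are
\begin{equation}\label{DO}
u_i=\frac1rx_iy_i+\kappa\sum_{j<i}(ij)\zeta_{ij}+a(\eta^{-1}\epsilon_i),\qquad \zeta_{ij}=\frac1r\sum_{s=0}^{r-1}\epsilon_i^s\epsilon_j^{-s}.
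\end{equation}
They have weight $0$ and degree $2$. Let $Z=Z(H)$, and let $\be$ be the averaging idempotent of $\Gamma_n$. We use three standard facts.
\begin{enumerate}
\item[(H1)] Multiplication $\bk[\mathbf x]\otimes\BC\Gamma_n\otimes\BC[\mathbf y]\to H$ is bijective \cite[Theorem 1.3]{EG}.
\item[(H2)] The map $Z\to\be H\be$, $z\mapsto z\be$, is an isomorphism \cite[Theorem 3.1]{EG}; see \cite{BR} for the version over the ring of parameters.
\item[(H3)] The $u_i$ commute \cite{DO}, and symmetric polynomials in them are central \cite[Theorem 3.4]{Ma}.
\end{enumerate}

\subsection{The Coulomb branch}
Let $\mathcal R_{n,r}$ be the variety of triples \cite{BFN} of the $\on{GL}(V)$-module $\on{End}V\oplus\on{Hom}(W,V)$, with flavor torus $A$ acting as on $(X,\gamma)$ above. Put
\[
\CA=H_*^{A\times\on{GL}(V)_{\mathcal O}}(\mathcal R_{n,r}),\qquad \CM(n,r)_\fa=\on{Spec}\CA .
\]
The weights of $\CA$ are given by the connected components of $\mathcal R_{n,r}$. In its conical grading, $\deg m_k=2k$.
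\begin{enumerate}
\item[(H4)] There is an isomorphism of $\bk$-algebras $\be H\be\simeq\CA$ that sends $e_k(u_1,\ldots,u_n)\be$ to $m_k$ and matches the weight gradings up to a nonzero scalar factor. See \cite[Theorem 1.1]{KN} and \cite[Theorem 4.1]{We}, specialized at $\hbar=0$.
\end{enumerate}
We use (H4) only in Section \ref{sec_proof}.

\section{Schematic fixed points of $\on{Spec}Z(H_{n,r})$}\label{sec_Q}

By (H3), the rule $f\mapsto[f(u)]$ defines a homomorphism of graded $\bk$-algebras $\Lambda\to Q_{n,r}$.

\begin{Lemma}\label{span}
The classes $[p_\mu(u)]$, $\mu\in\CB(r,n)$, span $Q_{n,r}$ over $\bk$.
\end{Lemma}
\begin{proof}
We have $H/\fm H=\BC[\mathbf x,\mathbf y]\rtimes\Gamma_n$. So (H2) gives $Z/\fm Z\simeq\be(H/\fm H)\be\simeq\BC[\mathbf x,\mathbf y]^{\Gamma_n}$, compatibly with weights. Hence $Q_{n,r}/\fm Q_{n,r}\simeq\ol Q$. Since $u_i\equiv x_iy_i/r$ modulo $\fm$, the image of $[p_\mu(u)]$ is $r^{-|\mu|}\ol p_\mu$. Now apply Proposition \ref{key} and the graded Nakayama lemma, noting that $Q_{n,r}$ lives in nonnegative degrees.
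\end{proof}

\begin{Lemma}\label{vanish}
If $f\in\Lambda$ and $[f(u)]=0$ in $Q_{n,r}$, then $\ev(f)=0$.
\end{Lemma}
\begin{proof}
Fix $\bla\in\CP(r,n)$ and split $\{1,\ldots,n\}$ into consecutive blocks of sizes $|\la^1|,\ldots,|\la^r|$. Take the tensor product of the Specht modules of $\la^1,\ldots,\la^r$, and let $\epsilon_i$ act on it by $\eta^l$ for $i$ in the $l$th block. Induce it to a $\Gamma_n$-module $U$. Let $v\in U$ be a tensor product of vectors of Young's seminormal bases. Then $\zeta_{ij}v=v$ if $i,j$ lie in the same block, and $\zeta_{ij}v=0$ otherwise. So $\sum_{j<i}(ij)\zeta_{ij}$ acts on $v$ as a Jucys-Murphy element of the block of $i$. Its eigenvalue is the column number minus the row number of the box containing $i$ \cite{Mu}.

Let the $y_i$ act on $\bk\otimes U$ by zero, and induce to an $H$-module $\Delta$. By (H1), $\Delta=\bk[\mathbf x]\otimes U$. By \eqref{DO}, $v\in\Delta$ is a common eigenvector of $u_1,\ldots,u_n$, with multiset of eigenvalues $\ct(\bla)$. All weights of $\Delta$ are nonnegative, so $Z_{-i}v=0$ for $i>0$. By hypothesis $f(u)\in\sum_{i>0}Z_iZ_{-i}$, and therefore $f(\ct(\bla))v=f(u)v=0$. Since $\Delta$ is free over $\bk$, we get $f(\ct(\bla))=0$.
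\end{proof}

\begin{Prop}\label{prop_Q}
The rule $[f(u)]\mapsto\ev(f)$ defines an isomorphism $Q_{n,r}\simeq C$. The elements $\ev(p_\mu)$, $\mu\in\CB(r,n)$, form a $\bk$-basis of $C$.
\end{Prop}
\begin{proof}
By Lemmas \ref{span} and \ref{vanish}, the rule defines a surjection $Q_{n,r}\to C$, and these $\ev(p_\mu)$ span $C$.

The linear form $a_l+\kappa s$, $s\in\BZ$, determines $l$ and $s$, and a Young diagram is determined by the number of boxes on each diagonal. Hence the multisets $\ct(\bla)$ are pairwise distinct. They give distinct $F$-algebra homomorphisms $F\otimes_\bk\Lambda\to F$. By the Chinese remainder theorem, $C$ spans $F^{\oplus\CP(r,n)}$ over $F$.

By Lemma \ref{count}, our spanning set of $C$ has exactly $|\CP(r,n)|$ elements, so it is linearly independent. Thus $Q_{n,r}\to C$ takes a spanning set to a basis, and is an isomorphism.
\end{proof}

\section{Equivariant cohomology of $\fM(n,r)$}\label{sec_coh}

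The topological input is the formula of Nakajima and Yoshioka \cite[Theorem 3.8, Corollary 3.10]{NY}:
\begin{equation}\label{betti}
\sum_{n\geqslant0}t^n\sum_{i\geqslant0}q^i\dim H^i(\fM(n,r),\BC)=\prod_{d\geqslant1}\prod_{l=1}^r\frac1{1-q^{2(rd-l)}t^d}.
\end{equation}
They state it for the central fiber, which is homotopy equivalent to $\fM(n,r)$, and obtain it by counting weights in the tangent spaces at torus fixed points.

Given $\bla\in\CP(r,n)$, label a basis $v^l_{ij}$ of $V$ by the boxes $(i,j)\in\la^l$, and set $v^l_{ij}=0$ for $(i,j)\notin\la^l$. Put
\[
Xv^l_{ij}=v^l_{i+1,j},\qquad Yv^l_{ij}=v^l_{i,j+1},\qquad\delta=0,
\]
and let $\gamma$ send the $l$th basis vector of $W$ to $v^l_{11}$. This defines a point of $\fM(n,r)$. The action of $(t,g)\in A$ on the quadruple is undone by the element $v^l_{ij}\mapsto g_lt^{j-i}v^l_{ij}$ of $\on{GL}(V)$. So the point is $A$-fixed, and the weights of $A$ on the fiber of $\CV$ are $\ct(\bla)$. Restriction to these points is therefore a homomorphism of graded $\bk$-algebras
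\[
\iota^*\colon H^*_A(\fM(n,r),\BC)\to E,\qquad \iota^*c_k(\CV)=\ev(e_k).
\]

\begin{Prop}\label{prop_H}
The map $\iota^*$ is injective and its image is $C$.
\end{Prop}
\begin{proof}
The image contains $C$, because the $e_k$ generate $\Lambda$. By Proposition \ref{prop_Q}, Lemma \ref{count} and \eqref{betti}, the graded spaces $C$ and $\bk\otimes H^*(\fM(n,r),\BC)$ have the same Hilbert series. The latter is the $E_2$-page of the Leray-Serre spectral sequence converging to $H^*_A(\fM(n,r),\BC)$. So in each degree $i$,
\[
\dim C^i\leqslant\dim\iota^*H^i_A(\fM(n,r),\BC)\leqslant\dim H^i_A(\fM(n,r),\BC)\leqslant\dim C^i,
\]
and equality holds throughout.
\end{proof}

\section{The algebra $Z(R^r(n))^{JM}$}\label{sec_hecke}

Over $F$, dividing the $z_i$ by $\kappa$ turns $R^r(n)$ into the usual degenerate cyclotomic Hecke algebra with parameters $a_l/\kappa$. No two of these differ by an integer, so the seminormal form applies \cite[Section 6]{AMR}. It says that $F\otimes_\bk R^r(n)$ is split semisimple of dimension $r^nn!$, with simple modules labeled by $\CP(r,n)$. The module labeled by $\bla$ has a basis of common eigenvectors of $z_1,\ldots,z_n$, each with multiset of eigenvalues $\ct(\bla)$.

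\begin{Prop}\label{prop_R}
The rule $f(z)\mapsto\ev(f)$ defines an isomorphism $Z(R^r(n))^{JM}\simeq C$.
\end{Prop}
\begin{proof}
Filter $R^r(n)$ by degree in the $z_i$. In the associated graded algebra $S_n$ permutes the $z_i$ and $z_1^r=0$, so $z_i^r=0$ for all $i$. Hence the $r^nn!$ elements $z_1^{d_1}\cdots z_n^{d_n}\sigma$, with $0\leqslant d_i<r$ and $\sigma\in S_n$, span $R^r(n)$ over $\bk$. They are linearly independent over $F$ by dimension, so $R^r(n)$ embeds in $F\otimes_\bk R^r(n)$. Therefore, for $f\in\Lambda$, the element $f(z)$ is zero if and only if it kills all the simple modules above. This happens if and only if $\ev(f)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{prop_H}, \ref{prop_R} and \ref{prop_Q} identify the first three algebras with $C$. They send $c_k(\CV)$, $e_k(z)$ and $[e_k(u)]$ to $\ev(e_k)$, and these elements generate $C$ over $\bk$. By (H2) and (H4) we have an isomorphism $Z\simeq\CA$ that matches the ideals generated by elements of nonzero weight. It induces $Q_{n,r}\simeq\BC[\CM(n,r)_\fa^{\BT}]$ with $[e_k(u)]\mapsto[m_k]$. In each algebra the $k$th generator has degree $2k$, so all the isomorphisms are graded.
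\end{proof}

\begin{Cor}
Each of the four algebras is a free $\bk$-module, with basis given by the images of $p_\mu$, $\|\mu\|\leqslant n$. In particular, the argument reproves the flatness of $Q_{n,r}$ and Kirwan surjectivity for $\fM(n,r)$. \qed
\end{Cor}

\end{document}
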